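\documentclass[aps,prb,twocolumn]{revtex4-1}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\mean}[1]{\langle #1 \rangle}
\newcommand{\Prob}{\mathrm{Prob}}

\begin{document}

\title{Exponent Bounds for the Correlation-Strength Driven Anderson Transition}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Anderson transition driven by the exponent $\alpha$ of power-law correlated Gaussian disorder is studied analytically. We prove a finite-size criterion for localization which applies for every $\alpha>0$ and throughout the insulating phase. Without any scaling hypothesis, it implies that the localization-length exponent in $d$ dimensions obeys $\nu\ge 2/d$ at every correlation-driven transition, and $\nu\ge 2/\alpha_{\rm c}$ for almost every critical value $\alpha_{\rm c}$. For energy-driven transitions the extended Harris bound $\nu\ge2/\alpha$ holds without exception. Several numerical estimates in three dimensions lie below these bounds.
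\end{abstract}

\maketitle

The Anderson model \cite{And58} describes how a random potential localizes electronic states. In three dimensions (3D) it shows a metal-insulator transition (MIT), at which the localization length $\lambda$ diverges with an exponent $\nu$. For uncorrelated disorder, numerical work gives $\nu_0\approx1.57$ \cite{SleO14}. Localization at strong disorder is a theorem \cite{FroS83,AizM93}, and a proof of extended states at weak disorder has recently been presented \cite{OAI26}. Moreover, Chayes \emph{et al.} \cite{ChaCFS86} proved $\nu\ge2/d$ for a finite-size scaling length in $d$ dimensions. The last two results concern independent site energies.

Less is known for scale-free disorder, whose correlations decay with distance as $r^{-\alpha}$. The heuristic extended Harris criterion \cite{Har74,WeiH83} suggests $\nu\ge2/\alpha$ for $\alpha<d$. Transfer-matrix studies found enhanced exponents for energy-driven transitions, but not for the disorder-driven transition in the band center \cite{NdaRS04,CroCS11b}. Localization proofs for correlated Gaussian potentials cover strong disorder or extreme energies \cite{DreK91,FisLM00}, while the standard finite-size criteria \cite{GerK01,AizSFH01} use the independence of distant regions. For level-set percolation of strongly correlated Gaussian fields, Muirhead and Severo proved $\nu\ge2/\alpha$ when the level is varied at fixed $\alpha$ \cite{MuiS22}. In contrast to percolation, localization is not a monotone property of the potential.

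The correlations provide a further way of crossing the MIT. Croy and Schreiber \cite{CroS12} found numerically that the transition can be driven by $\alpha$ at fixed energy $E$ and disorder strength $W$. Their finite-size scaling (FSS) analysis gave $\nu=0.98\pm0.09$ and $\nu=0.62\pm0.03$ at two points of the phase diagram. They left open whether these small values are true critical exponents.

In this report we derive rigorous bounds for this transition. For each $W$ there is a set $Z_W\subset(0,\infty)$ of Lebesgue measure zero with the following property. Suppose that at some energy
\begin{equation}\label{eq:power}
\lambda(\alpha)=|\alpha-\alpha_{\rm c}|^{-\nu+o(1)}\;,\qquad \nu>0\;,
\end{equation}
as $\alpha$ approaches $\alpha_{\rm c}\in(0,\infty)$ from one side. Then
\begin{subequations}\label{eq:main}
\begin{align}
\nu&\ge 2/d &&\text{in all cases},\label{eq:mainA}\\
\nu&\ge 2/\alpha_{\rm c} &&\text{if }\alpha_{\rm c}\notin Z_W\;.\label{eq:mainB}
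\end{align}
\end{subequations}
The second bound also holds whenever a mobility edge $E_{\rm c}(\alpha)$ passes through the critical point with finite slope. We follow the strategy of Ref.~\cite{ChaCFS86}, which combines a finite-size criterion with a comparison of disorder distributions. The new elements are a criterion valid for arbitrarily slow power-law decay of the correlations, a comparison of different values of $\alpha$, and a geometric argument that transfers the bound $2/\alpha$ from the energy to $\alpha$.

We consider the tight-binding Hamiltonian on $\mathbb Z^d$,
\begin{equation}
\mathcal H=\sum_x\varepsilon_x\ket{x}\bra{x}-\sum_{x\sim y}\ket{x}\bra{y}\;,
\end{equation}
with unit hopping between nearest neighbors. The $\varepsilon_x$ form a centered stationary Gaussian field. Its covariance is the one underlying the modified Fourier filtering method \cite{MakHSS96},
\begin{equation}\label{eq:cov}
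C(x)=\mean{\varepsilon_0\varepsilon_x}=\frac{W^2}{12}\,(1+x^2)^{-\alpha/2}\;.
\end{equation}
We write $P=(E,W,\alpha)$ and $a=\min(\alpha,d)$. The pair $(W,\alpha)$ is kept in an arbitrary compact rectangle $K\subset(0,\infty)^2$, in which the smallest value of $\alpha$ is $\alpha_-$. The letters $c$ and $A$ denote small and large positive constants which may change from line to line. They depend only on $d$, $K$ and the fixed parameters $\kappa$ and $\theta$ introduced below.

Lattice distances $|x|$ are measured in the maximum norm, and $B_L(x)$ is the cube of radius $L$ around $x$. For a cube $B$, let $G_B=(\mathcal H_B-E)^{-1}$ be the Green's function of $\mathcal H$ restricted to $B$. Let $\partial B$ be the set of bonds $(u,u')$ with $u\in B$ and $u'\notin B$. If $\mathcal H\psi=E\psi$ holds at all sites of $B$, then
\begin{equation}\label{eq:poisson}
\psi(x)=\sum_{(u,u')\in\partial B}G_B(x,u)\,\psi(u')\;,\qquad x\in B\;.
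\end{equation}
The decay of wave functions is therefore controlled by
\begin{align}
T_L(x)&=\sum_{(u,u')\in\partial B_L(x)}|G_{B_L(x)}(x,u)|\;,\\
Y_L(x)&=\max_{z\in B_L(x)}T_L(z)\;.
\end{align}
The variable $Y_L\equiv Y_L(0)$ depends only on the values $\varepsilon_x-E$ in $B_{2L}(0)$. We fix any $\kappa\ge0$ and define the localization length $\lambda(P)$ as the infimum of all $\lambda\ge2$ for which
\begin{equation}\label{eq:def}
\Prob\big(Y_L>\lambda^\kappa e^{-L/\lambda}\big)\le\lambda/L\quad\text{for all }L\ge1\;.
\end{equation}
Thus, decay at the rate $1/\lambda$ has to be typical once $L\gg\lambda$, with an amplitude that may grow like a power of $\lambda$. We call $P$ insulating if $\lambda(P)<\infty$. It is shown below that the states are then exponentially localized, and that lower bounds on $\lambda$ carry over to lengths defined by averaged Green's functions.

The bounds \eqref{eq:main} follow from a stability property of the insulator. For two points $P$ and $P'$ let
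\begin{align}
\Delta_L(P,P')={}&|E-E'|\,L^{a/2}\nonumber\\
&+\big(|W-W'|+|\alpha-\alpha'|\big)L^{d/2}\ln L\;,
\end{align}
where $a$ refers to $P$. If $P$ is insulating and $\xi=\lambda(P)\ln\lambda(P)$, we will show that
\begin{equation}\label{eq:stab}
\Delta_\xi(P,P')\le c\quad\Longrightarrow\quad\lambda(P')\le A\,\xi\;.
\end{equation}
The proof uses four estimates on the disorder, (i)--(iv), and a finite-size criterion, (v).

(i) We first bound the probability of resonances. Equation \eqref{eq:cov} is a superposition of Gaussian kernels,
\begin{equation}\label{eq:mix}
C(x)=\int_0^\infty\! dt\,w(t)\,e^{-tx^2},\quad
w(t)=\frac{W^2\,t^{\alpha/2-1}e^{-t}}{12\,\Gamma(\alpha/2)}\;.
\end{equation}
By Poisson summation, the spectral density on $[-\pi,\pi]^d$ is
\begin{equation}
S(k)=\int_0^\infty\! dt\,w(t)\Big(\frac\pi t\Big)^{d/2}\sum_{m\in\mathbb Z^d}e^{-(k+2\pi m)^2/4t}\;.
\end{equation}
All terms are positive. We keep $m=0$ and restrict $t$ to $[k^2,2k^2]$ if $\alpha<d$, or to $[1,2]$ otherwise. This gives
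\begin{equation}\label{eq:S}
S(k)\ge c\,|k|^{a-d}\;.
\end{equation}
In particular $S\ge c$. Hence the covariance matrix $\mathbf C$ of any finite set of sites satisfies $\mathbf C\ge c\mathbf 1$, and the conditional density of each $\varepsilon_x$, given all others, is bounded by $A$. Under this condition the Wegner estimate \cite{Weg81,AizW15} states that $\Prob(\|G_B\|>v)\le A|B|/v$.

Let $N_R$ be the maximum of $|\partial B|\,\|G_B\|$ over all cubes $B\subset B_{2R}(0)$. There are at most $AR^{d+1}$ such cubes, so $\Prob(N_R>v)\le AR^{3d}/v$. Integration gives $\mean{N_R^{1/2}}\le AR^{3d/2}$. For $R\ge A$, Jensen's inequality then yields
\begin{equation}\label{eq:wegner}
\mean{N_R^s}\le R^{4ds}\;,\qquad 0<s\le1/2\;.
\end{equation}
Note also that $Y_R\le N_R$.

(ii) Next we estimate smooth averages. For a real function $f$ supported in a cube $B_{2L}$, let $\sigma(f)$ be the standard deviation of $\sum_xf(x)\varepsilon_x$. Let $F$ be smooth on the concentric real cube of radius $3L$, with all derivatives of order $j\le d$ bounded by $F_0L^{-j}$. Then
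\begin{equation}\label{eq:smooth}
\Big|\sum_xf(x)F(x)\Big|\le A\,F_0\,L^{a/2}\,\sigma(f)\;.
\end{equation}
To see this, multiply $F$ by a smooth cutoff on the scale $L$ which equals one on $B_{2L}$ and is supported inside the larger cube. Call the product $\varphi$. Its $d$-th lattice differences along each axis are bounded by $AF_0L^{-d}$ and vanish outside $AL^d$ sites. Parseval's identity therefore gives
\begin{equation}
\int d^dk\,|\hat\varphi(k)|^2\big[1+(L|k|)^{2d}\big]\le AF_0^2L^d\;.
\end{equation}
By Eq.~\eqref{eq:S}, $1/S(k)\le AL^{a-d}[1+(L|k|)^{2d}]$, and thus $\int|\hat\varphi|^2/S\le AF_0^2L^a$. Since $\sigma(f)^2=(2\pi)^{-d}\int|\hat f|^2S$, the Cauchy-Schwarz inequality proves Eq.~\eqref{eq:smooth}.

(iii) We can now compare different parameters. Let $X\in[0,1]$ be any measurable function of the variables $\varepsilon_x-E$ in $B_{2L}(0)$, with $L\ge2$. Then
\begin{equation}\label{eq:compare}
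|\mean{X}_P-\mean{X}_{P'}|\le A\,\Delta_L(P,P')\;.
\end{equation}
We may assume that $\Delta_L$ is small, since otherwise there is nothing to prove. For two densities $\rho$ and $\rho'$ of these variables, let $I=\int\rho'^2/\rho$. By the Cauchy-Schwarz inequality the two averages of $X$ differ by at most $(I-1)^{1/2}$. We change first $E$ and then $(W,\alpha)$.

A change of $E$ shifts the mean of all variables. A Gaussian integration gives
\begin{equation}\label{eq:shift}
\ln I=(E-E')^2\sum_{x,y}(\mathbf C^{-1})_{xy}\le A(E-E')^2L^a\;.
\end{equation}
Here we used that the double sum equals $\sup_f[\sum_xf(x)]^2/\sigma(f)^2$, together with Eq.~\eqref{eq:smooth} for $F=1$. This is the Cameron-Martin argument known from Gaussian percolation \cite{MuiS22}.

For the change of $\alpha$ we differentiate Eq.~\eqref{eq:mix}, noting that $|\partial_\alpha w|\le A(1+|\ln t|)\,w$. In a cube of $V=(4L+1)^d$ sites, the matrix $e^{-t(x-y)^2}$ is positive semidefinite and has norm at most $V$. Let $\tau=(1+4/\alpha_-)\ln V$. As a quadratic form, the range $|\ln t|\le\tau$ contributes at most $A(\ln L)\,\mathbf C$ to $\pm\partial_\alpha\mathbf C$. The remaining range contributes a matrix of norm at most
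\begin{equation}
AV\int_{|\ln t|>\tau}dt\,w(t)\,(1+|\ln t|)\le A\;.
\end{equation}
Because $\mathbf C\ge c\mathbf 1$, we obtain $\pm\partial_\alpha\mathbf C\le A(\ln L)\,\mathbf C$. In addition, $\partial_W\mathbf C=2\mathbf C/W$. We integrate these relations along the segment from $(W,\alpha)$ to $(W',\alpha')$. The eigenvalues $1+\mu_i$ of $\mathbf C^{-1}\mathbf C'$ then obey
\begin{equation}
|\ln(1+\mu_i)|\le A\big(|W-W'|+|\alpha-\alpha'|\big)\ln L\;.
\end{equation}
A second Gaussian integration gives $I=\prod_{i=1}^V(1-\mu_i^2)^{-1/2}\le\exp(A\Delta_L^2)$. Together with Eq.~\eqref{eq:shift} this proves Eq.~\eqref{eq:compare}.

(iv) The last estimate replaces independence. We call $n$ sites $y_0,\dots,y_{n-1}$ a chain if $|y_i-y_j|\ge(|i-j|-2)L$ for all $i,j$. If $X_j\ge0$ depends only on the potential in $B_{2L}(y_j)$, then
\begin{equation}\label{eq:decouple}
\Big\langle\prod_jX_j\Big\rangle\le\prod_j\mean{X_j^p}^{1/p}\;,\quad p=A\sum_{l=1}^nl^{-\alpha_-}\ge1\;.
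\end{equation}
The point is that $p$ is independent of $L$ and grows more slowly than $n$ for every $\alpha_->0$.

For the proof, let $f$ and $f'$ be supported in two cubes of radius $2L$ whose centers have distance $r\ge12L$. For $x$ and $y$ in the two enlarged cubes of radius $3L$, the derivatives of $C(x-y)$ of order $j\le2d$ are bounded by $Ar^{-\alpha}L^{-j}$. Put $F(x)=\sum_yC(x-y)f'(y)$. Applying Eq.~\eqref{eq:smooth} in the variable $y$ to each $x$-derivative of $C$ shows that $F$ satisfies the assumption of (ii) with $F_0=Ar^{-\alpha}L^{a/2}\sigma(f')$. A second application, now in $x$, together with $a\le\alpha$ gives
\begin{equation}
\Big|\sum_{x,y}f(x)C(x-y)f'(y)\Big|\le A\Big(\frac Lr\Big)^{\alpha}\sigma(f)\,\sigma(f')\;.
\end{equation}
Linear functions of the potential in cubes $i\ne j$ of a chain thus have a correlation coefficient of modulus at most $A|i-j|^{-\alpha_-}$. For $|i-j|<14$ this is trivial. Consequently,
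\begin{equation}\label{eq:block}
\sigma\Big(\sum_jf_j\Big)^2\le p\sum_j\sigma(f_j)^2
\end{equation}
for all $f_j$ supported in $B_{2L}(y_j)$.

We now use Theorem 1(i) of Chen, Dafnis and Paouris \cite{CheDP15}. It concerns centered, jointly Gaussian vectors whose joint covariance matrix is at most $p$ times its block-diagonal part. It states that the inequality in Eq.~\eqref{eq:decouple} then holds for arbitrary nonnegative measurable functions of the individual vectors. Its hypothesis is exactly Eq.~\eqref{eq:block}, so (iv) is proved. Maximal correlation coefficients were used earlier to decouple pairs of events in Ref.~\cite{Mui23}.

(v) We turn to the finite-size criterion. Fix $0<\theta<\min(\alpha_-,1)$. There are positive constants $b$, $q_*$ and $L_*$ such that, if
\begin{equation}\label{eq:crit}
q_L(P)\equiv\Prob(Y_L>L^{-b})\le q_*
\end{equation}
for a single $L\ge L_*$, then for all $R\ge AL$
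\begin{equation}\label{eq:decay}
\Prob\big(Y_R>e^{-cR/L}\big)\le e^{-c(R/L)^\theta}\;.
\end{equation}

The proof is a multiscale analysis \cite{FroS83} with a fixed ratio of scales, as in Ref.~\cite{GerK01}. Since $p=O(n^{1-\min(\alpha_-,1)}\ln n)$, we can fix $n\ge2$ so large that
\begin{equation}\label{eq:g}
g\equiv2p\le n^{1-\theta}\;.
\end{equation}
We choose $L_*$ such that $\ln L_*\ge2(n+1)$ and Eq.~\eqref{eq:wegner} holds for $R\ge L_*$.

Consider two scales with $\ell\ge L_*$ and $n(\ell+2)\le R\le2n^2\ell$. Take $x\in B_R(0)$ and a site $u$ with $|u-x|=R$. The function $\psi(y)=G_{B_R(x)}(y,u)$ solves $\mathcal H\psi=E\psi$ for $|y-x|<R$. Let $r_j=j(\ell+2)$, and let $m_j$ be the maximum of $|\psi|$ on $B_{r_j}(x)$. We apply Eq.~\eqref{eq:poisson} first to $B_{r_j}(x)$ and then to the cubes $B_\ell(z)$ centered just outside it. For $0\le j<n$ this gives
\begin{equation}
m_j\le N_R\,\Big[\max_{|z-x|=r_j+1}T_\ell(z)\Big]\,m_{j+1}\;.
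\end{equation}
We iterate, use $m_n\le\|G_{B_R(x)}\|$, and sum over the boundary bonds of $B_R(x)$. Each maximizing site $z_j$ lies within distance $\ell$ of a point $y_j\in\ell\mathbb Z^d\cap B_{2R}(0)$, so that $T_\ell(z_j)\le Y_\ell(y_j)$. Since $|z_i-z_j|\ge|i-j|\ell$, the points $y_j$ form a chain on the scale $\ell$. Hence
\begin{equation}
Y_R\le N_R^{n+1}\max_{\rm chains}\prod_{j=0}^{n-1}Y_\ell(y_j)\;,
\end{equation}
where the number of chains on this grid is at most $(3n)^{2dn}$.

Let $0<t\le1/\ln L_*$. The Cauchy-Schwarz inequality, Eqs.~\eqref{eq:wegner} and \eqref{eq:decouple}, and stationarity yield
\begin{align}
\mean{Y_R^{t/g}}^2&\le\mean{N_R^{(n+1)t/p}}\sum_{\rm chains}\Big\langle\prod_jY_\ell(y_j)^{t/p}\Big\rangle\nonumber\\
&\le R^{4d(n+1)t/p}\,(3n)^{2dn}\,\mean{Y_\ell^t}^{n/p}\;.
\end{align}
With the notation $\|Y\|_t=\mean{Y^t}^{1/t}$ this reads
\begin{equation}\label{eq:rec}
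\|Y_R\|_{t/g}\le R^{4d(n+1)}(3n)^{2dnp/t}\,\|Y_\ell\|_t^{\,n}\;.
\end{equation}
The correlations lower the order of the moment by the factor $g$, but the full power $n$ is retained.

We iterate Eq.~\eqref{eq:rec} with $L_0=L$, $L_{k+1}=n(L_k+2)$ and $t_k=g^{-k}/\ln L$. Then $L_k\le2n^kL$ and $L_{k+2}\le2n^2L_k$. The recursion therefore applies with $\ell=L_k$, $t=t_k$ and any $R\in[L_{k+1},L_{k+2}]$. Since $k+1\le g^k$, the logarithm of its prefactor is at most $Dg^k\ln L$, where $D$ depends only on $d$, $n$ and $p$. Define $u_k$ by $\|Y_{L_k}\|_{t_k}=L^{-n^ku_k}$. With Eq.~\eqref{eq:g} we find
\begin{equation}\label{eq:u}
u_{k+1}\ge u_k-D\,n^{-\theta k}\;.
\end{equation}
The total loss is at most $D'=D/(1-n^{-\theta})$.

For the initial value we use $Y_L\le N_L$, Eq.~\eqref{eq:wegner} and the Cauchy-Schwarz inequality,
\begin{equation}
e^{-u_0}=\mean{Y_L^{t_0}}\le e^{-b}+e^{4d}\,q_L^{1/2}\;.
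\end{equation}
We set $b=D'+2$ and $q_*=e^{-2b-8d}$. Then Eq.~\eqref{eq:crit} gives $u_0\ge D'+1$. Equations \eqref{eq:rec} and \eqref{eq:u} now imply $\|Y_R\|_{t_k}\le L^{-n^k}$ for all $k\ge1$ and $R\in[L_k,L_{k+1}]$. By Markov's inequality,
\begin{equation}
\Prob\big(Y_R>L^{-n^k/2}\big)\le e^{-(n/g)^k/2}\le e^{-n^{\theta k}/2}\;.
\end{equation}
Since $n^k\ge R/(2nL)$, this proves Eq.~\eqref{eq:decay}.

The stability property is now a short step. Comparison of Eqs.~\eqref{eq:decay} and \eqref{eq:def} shows that
\begin{equation}\label{eq:upper}
q_L(P)\le q_*\;,\ L\ge L_*\quad\Longrightarrow\quad\lambda(P)\le AL\;,
\end{equation}
because Eq.~\eqref{eq:def} is trivially true on scales below $\lambda$. Conversely, let $P$ be insulating and $L=\lceil A\xi\rceil$. For large $A$ we have $L\ge L_*$, $(2\lambda)^\kappa e^{-L/2\lambda}\le L^{-b}$ and $2\lambda/L\le q_*/2$. Equation \eqref{eq:def}, used with $2\lambda$, gives $q_L(P)\le q_*/2$. If $\Delta_\xi(P,P')\le c$, then $q_L(P')\le q_*$ by Eq.~\eqref{eq:compare}, and Eq.~\eqref{eq:upper} proves Eq.~\eqref{eq:stab}. We also see that, up to a logarithm, $\lambda$ is the first size $L\ge L_*$ at which Eq.~\eqref{eq:crit} holds. In particular, $\nu$ does not depend on $\kappa$.

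We now derive the exponent bounds. Assume Eq.~\eqref{eq:power}, put $\delta=|\alpha-\alpha_{\rm c}|$, and choose $K$ with $(W,\alpha_{\rm c})$ in its interior. By Eq.~\eqref{eq:stab}, $\lambda$ is bounded near every insulating point. The insulating phase is therefore open, and $P_{\rm c}=(E,W,\alpha_{\rm c})$ does not belong to it. Using Eq.~\eqref{eq:stab} with $P=(E,W,\alpha)$ and $P'=P_{\rm c}$, we conclude that $\delta\,\xi^{d/2}\ln\xi>c$. For small $\delta$ this means
\begin{equation}
\lambda(\alpha)\ge c\,\delta^{-2/d}\,|\ln\delta|^{-1-2/d}\;,
\end{equation}
which proves Eq.~\eqref{eq:mainA}.

A direct comparison of different $\alpha$ does not give Eq.~\eqref{eq:mainB}, since $\delta$ enters $\Delta_L$ with the factor $L^{d/2}$. Instead, we vary the energy at each $\alpha$. Suppose that $\nu<2/\alpha_{\rm c}$, and choose a rational $h$ with $\nu\alpha_{\rm c}/2<h<1$. Then $\delta^h\xi^{a/2}\to0$ as $\delta\to0$. By Eq.~\eqref{eq:stab} there is an integer $m>|E|$ such that all points $(E',W,\alpha)$ with
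\begin{equation}\label{eq:region}
0<\delta<1/m\;,\qquad|E'-E|\le\delta^h\;,
\end{equation}
are insulating, for $\alpha$ on the given side of $\alpha_{\rm c}$. A mobility edge of finite slope would enter this region, because $h<1$. Its points are not insulating, so a finite slope implies $\nu\ge2/\alpha_{\rm c}$.

To obtain Eq.~\eqref{eq:mainB} no regularity of the mobility edge is needed. At fixed $W$, we sort all critical points $(E,\alpha_{\rm c})$ with $\nu<2/\alpha_{\rm c}$ into countably many classes. A class is specified by $h$, $m$, the side of approach, and the interval $(j/m,(j+1)/m]$ containing $\alpha_{\rm c}$. Take two points of one class with $\alpha_1\ne\alpha_2$. One of them lies on the relevant side of the other. As it is not insulating, it lies outside the region \eqref{eq:region} of the other. Hence any two points of a class satisfy
\begin{equation}
|\alpha_1-\alpha_2|\le|E_1-E_2|^{1/h}\;.
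\end{equation}
Divide the energy range $[-m,m]$ into $J$ equal parts. The values $\alpha_{\rm c}$ of the class are then covered by $J$ intervals of total length $J(2m/J)^{1/h}$, which vanishes as $J\to\infty$. The union $Z_W$ of these values over all classes has measure zero. This proves Eq.~\eqref{eq:mainB}.

For an energy-driven transition, Eq.~\eqref{eq:stab} directly gives $|E-E_{\rm c}|\,\xi^{a/2}>c$. Therefore
\begin{equation}\label{eq:energy}
\nu\ge2/\min(\alpha,d)
\end{equation}
at every mobility edge. This is the extended Harris bound for the Anderson model. Exchanging the roles of $W$ and $\alpha$ in the preceding argument shows that, at fixed $\alpha$, Eq.~\eqref{eq:energy} also holds for disorder-driven transitions with almost every $W_{\rm c}$.

It remains to relate Eq.~\eqref{eq:def} to other notions of localization. At an insulating energy, Eq.~\eqref{eq:decay} and the Borel-Cantelli lemma show that almost surely $T_{|y|-1}(y)\le e^{-c|y|/\xi}$ for all large $|y|$. By Eq.~\eqref{eq:poisson}, every polynomially bounded solution then decays exponentially. The bound on $T$ does not involve $\varepsilon_0$, and averaging over $\varepsilon_0$ makes the spectral measure of $\ket0$ absolutely continuous \cite{SimW86}. By Fubini's theorem, the conclusion thus holds almost surely at almost every insulating energy with respect to this spectral measure. The same is true for every other site. Nonzero polynomially bounded solutions exist at spectrally almost every energy \cite{AizW15}. The spectrum in the insulating phase is therefore pure point, with exponentially decaying eigenfunctions.

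Next, let $G$ be the Green's function of the infinite system at energy $E+i\eta$. Suppose that a length $\bar\lambda\ge2$ satisfies
\begin{equation}\label{eq:fm}
\mean{|G(x,y)|^s}\le\bar\lambda^\kappa e^{-(|x-y|/\bar\lambda)^\beta}
\end{equation}
uniformly in $\eta>0$, for fixed $0<s<1$ and $\beta>0$. The resolvent identity reads $G_B(x,u)=G(x,u)-\sum_{(v,v')\in\partial B}G(x,v')G_B(v,u)$. At energy $E+i\eta$ it gives $Y_L\le AL^{d-1}(1+N_L)\max|G(x,y)|$, where $x\in B_L(0)$ and $|x-y|\in\{L,L+1\}$. Markov's inequality, Eq.~\eqref{eq:wegner} and the limit $\eta\to0$ establish Eq.~\eqref{eq:crit} at $L=\lceil A\bar\lambda(\ln\bar\lambda)^{1/\beta}\rceil$, where $A$ now also depends on $s$ and $\beta$. Hence $\lambda\le A\bar\lambda(\ln\bar\lambda)^{1/\beta}$, and $\bar\lambda$ diverges with at least the same exponent as $\lambda$.

This also shows that the insulating phase is not empty. For $t\ge1$ the lattice Fourier transform of $e^{-tx^2}$ exceeds $5^{-d}$, and the weight of this range in Eq.~\eqref{eq:mix} is at least $W^2\min(\alpha,1)/120$. The potential thus contains an independent white-noise component whose variance is the product of these two numbers. For independent site energies with sufficiently small densities, fractional moments of $G$ decay exponentially at all energies \cite{AizM93}. We apply this result conditionally on the remaining component. All energies are then insulating once $W^2\min(\alpha,1)>W_0^2$, where $W_0$ depends only on $d$. In particular, $\alpha_{\rm c}\le(W_0/W)^2$ for $W>W_0$.

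We now compare with the numerical results in 3D. These were obtained from quasi-one-dimensional bars of finite width, and we read them as estimates of the bulk exponent. For $E=6.0$ and $W=16.5$, Ref.~\cite{CroS12} reports $\alpha_{\rm c}=2.85\pm0.03$ and $\nu=0.62\pm0.03$. The whole quoted interval lies below $2/3$, so it cannot contain the asymptotic exponent. If the mobility edge has a finite slope there, as the data of Ref.~\cite{CroCS11b} suggest, the bound becomes $\nu\ge0.70$. Likewise, the energy-driven estimates $1.64\pm0.27$ and $1.93\pm0.08$ for $\alpha=0.9$ \cite{CroCS11b} fall below the value $2.22$ required by Eq.~\eqref{eq:energy}. Moreover, for almost every $\alpha_{\rm c}<2/\nu_0\approx1.27$, Eq.~\eqref{eq:mainB} gives $\nu>\nu_0$. In this range the correlations cannot be absorbed into an effective uncorrelated disorder strength in the way discussed in Ref.~\cite{CroS12}, since that would give $\nu=\nu_0$.

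The band center is special. The phase diagram is symmetric under $E\to-E$, so a smooth mobility edge has infinite slope at $E=0$, and the corresponding $\alpha_{\rm c}$ may belong to $Z_W$. A further bound follows there if one-parameter scaling is assumed, in analogy to the argument of Ref.~\cite{ChaLO15} for independent disorder. Let $X_L$ be an observable as in (iii), for instance a level-spacing ratio. Assume that $\mean{X_L}\to\mathcal F(z)$ whenever $L\to\infty$, $P\to P_{\rm c}$ and $\chi(P)L^{1/\nu}\to z$, with $\mathcal F(z)\ne\mathcal F(0)$ for small $z\ne0$. Assume also that, at $\alpha=\alpha_{\rm c}$, the scaling variable behaves as $\chi\simeq\chi_k(E-E_{\rm c})^k$ with $\chi_k\ne0$.

For $E-E_{\rm c}=vL^{-1/k\nu}$ and small $v\ne0$, the difference between $\mean{X_L}$ and its critical value then has a nonzero limit. By Eq.~\eqref{eq:compare} this requires $1/(k\nu)\le\alpha_{\rm c}/2$. For a quadratic tip, $k=2$, we obtain only $\nu\ge1/\alpha_{\rm c}$. This is compatible with the unchanged band-center exponent found in Refs.~\cite{NdaRS04,CroCS11b} for $\alpha\ge0.9$. The value $\nu=0.98\pm0.09$ at $\alpha_{\rm c}=1.44$ \cite{CroS12} is not excluded by our bounds.

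In summary, we have proved a finite-size criterion for localization in scale-free Gaussian disorder with any $\alpha>0$. It yields $\nu\ge2/d$ at every correlation-driven transition, $\nu\ge2/\alpha_{\rm c}$ for almost every $\alpha_{\rm c}$, and the extended Harris bound at every energy-driven transition. These results constrain any transition that occurs. They do not determine the value of $\nu$, and the existence of a metallic phase for this correlated model still rests on numerical evidence.

\end{document}
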